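\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\hat{\mathcal R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}

\begin{document}
\parindent=0pt
\parskip=4pt

\title{A short proof of the Dipper--Guo theorem on constituents of minimal degree in unitriangular supercharacters}
\author{Claude}
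\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a unitriangular group over a finite field. Dipper and Guo determined which Andr\'e--Yan supercharacters of $U$ have irreducible constituents attaining a natural lower bound for the degree, counted these constituents, and found monomial sources for them. We derive these results from Mackey's formula and one computation, the conjugation of a root element. The proof is self-contained and valid in every characteristic. It uses neither orbit counts nor the structure of endomorphism rings.
\end{abstract}

\section{Introduction}

Let $\F_q$ be a finite field and let $U=U_n(q)$ consist of the lower triangular $n\times n$-matrices over $\F_q$ with ones on the diagonal. To classify the irreducible complex characters of all these groups is a wild problem, and much work has gone into counting them instead. The conjecture named after Higman \cite{higman} says that for fixed $n$ their number is a polynomial in $q$. Lehrer \cite{lehrer} proposed the same for each degree separately, and Isaacs \cite{isaacs} suggested that these polynomials have nonnegative integral coefficients when expanded in powers of $q-1$.

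Andr\'e \cite{andre1,andre2} and Yan \cite{yan} sorted the irreducible characters into families, namely the sets of constituents of the supercharacters $\xi_A$. Here $A$ runs through the verges, the strictly lower triangular matrices with at most one nonzero entry in every row and column. The support $\p$ of $A$ determines three integers $a,b,c$, see \ref{crossings}. Dipper and Guo \cite{DG} showed that the irreducible constituents of $\xi_A$ have degree at least $q^{a-b}$. Their main theorem \cite[5.7]{DG} says that this bound is attained exactly when $\p$ is hook disconnected, and then by $q^c$ constituents, each of multiplicity one. They concluded that the characters of minimal degree in their supercharacters are counted by a polynomial of the kind predicted by Isaacs \cite[5.8]{DG}. They also proved that these characters are induced from linear characters of pattern subgroups \cite[Section 6]{DG}. We reprove these three results as \ref{main}, \ref{poly} and \ref{sources}.

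The proof in \cite{DG} computes the endomorphism ring of a module affording $\xi_A$ from the intersection of a left and a right orbit. It checks case by case that several sets of roots are closed, and then transfers the action of the endomorphisms from the left to the right. A shorter route can be assembled from other work. Andr\'e \cite[Theorem 2]{andre3} showed, using Hecke algebras, that the constituents of $\xi_A$ correspond under induction to certain characters of a subgroup. Andr\'e and Nicol\'as \cite[Theorem 4.2]{AN} extended this to a class of groups containing all algebra groups. We quote both results from Marberg's account \cite[Section 3.1]{marberg1}. The argument given there compares multiplicities in the regular character. It therefore rests on the decomposition of that character into supercharacters and on the sizes of one- and two-sided orbits, taken from Diaconis and Isaacs \cite{DI}. Marberg \cite[Section 3.1]{marberg2} then described the relevant quotient of the subgroup by crossings, and Le \cite{le} obtained a related description by pattern groups. After these steps and the classification of the two-sided orbits, it remains to count linear characters.

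We keep this last count and replace what precedes it by a direct argument. Let $\pi(j)$ be the row of the nonzero entry in column $j$ of $A$, and put $\pi(j)=j$ if that column is zero. The subgroup in question turns out to be
\[
\{g\in U\mid g_{sj}\neq0\text{ implies }\pi(j)\leqslant\pi(s)\},
\]
which is visibly a group. If $g$ violates the condition in row $s$, then the largest offending value $i=\pi(j)$ points to a root subgroup $X_{is}$ which makes the term of $g$ in Mackey's formula vanish. Carried out for two verges at once, this step gives Andr\'e's correspondence, the orthogonality of the supercharacters, the degree bound and the multiplicities together. The criterion and the count are then read off from one chain of inequalities. Testing a double coset on a root subgroup is a classical device, familiar from Gelfand--Graev characters. The results below are known; our contribution is the proof of \ref{key} and the use of $\pi$. From character theory we assume only textbook facts, such as Frobenius reciprocity and Mackey's formula.

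Our notation is mostly that of \cite{DG}. Let $\Phi^+=\{(i,j)\mid 1\leqslant j<i\leqslant n\}$ and let $V$ be the space of matrices over $\F_q$ supported on $\Phi^+$. For $(i,j)\in\Phi^+$ the {\bf root subgroup} $X_{ij}$ consists of the elements $x_{ij}(\alpha)=1+\alpha\epsilon_{ij}$ with $\alpha\in\F_q$, where $\epsilon_{ij}$ is a matrix unit. A set $J\subseteq\Phi^+$ is {\bf closed} if it is a transitive relation. In that case the $u\in U$ with $u-1$ supported on $J$ form the {\bf pattern subgroup} $U_J$. It has order $q^{|J|}$ and is generated by the $X_{ij}$ with $(i,j)\in J$. We fix a nontrivial character $\theta$ of $(\F_q,+)$ and attach to each $B\in V$ the function
\[
\theta_B:U\to\CC^*,\qquad \theta_B(u)=\theta\Big(\sum_{i>j}B_{ij}u_{ij}\Big).
\]

\section{Pattern subgroups and supercharacters}

We start with the well known description of the linear characters of a pattern subgroup. A position $(i,j)$ of a closed set $J$ is called {\bf decomposable in $J$} if $(i,s),(s,j)\in J$ for some $s$.

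\begin{Lemma}\label{linear}
The map $B\mapsto\theta_B|_{U_J}$ is a bijection from the matrices supported on the indecomposable positions of $J$ onto the linear characters of $U_J$.
\end{Lemma}
\begin{proof}
If $(i,j)$ is indecomposable, then $(uv)_{ij}=u_{ij}+v_{ij}$ for $u,v\in U_J$. So the given functions are linear characters. Conversely, a linear character of $U_J$ restricts to each $X_{ij}\leqslant U_J$ as $x_{ij}(\alpha)\mapsto\theta(\alpha B_{ij})$ for a unique $B_{ij}\in\F_q$, and these restrictions determine it. If $(i,s),(s,j)\in J$, then $B_{ij}=0$, since $X_{ij}=[X_{is},X_{sj}]$.
\end{proof}

\begin{Defn}\label{verge}
A matrix $A\in V$ is a {\bf verge} if no row or column of $A$ has two nonzero entries. The positions in its support $\p$ are its {\bf main conditions}. Define $\pi=\pi_A$ on $\{1,\dots,n\}$ by $\pi(j)=i$ if $(i,j)\in\p$, and $\pi(j)=j$ if column $j$ of $A$ is zero. Put
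\[
\cR=\{(s,j)\in\Phi^+\mid \pi(j)\leqslant s\},\qquad
\hR=\{(s,j)\in\Phi^+\mid \pi(j)\leqslant \pi(s)\}.
\]
Both sets are closed by transitivity of $\leqslant$, and $\p\subseteq\cR\subseteq\hR$ because $s\leqslant\pi(s)$. We write
\[
N_A=U_{\cR},\qquad H_A=U_{\hR}.
\]
A main condition is the highest position of $\cR$ in its column, so it is indecomposable in $\cR$. By \ref{linear}, $\theta_A$ is thus a linear character of $N_A$. The {\bf supercharacter} of $A$ is $\xi_A=\Ind_{N_A}^U\theta_A$.
\end{Defn}

In \cite{yan} and \cite{DG} the supercharacters are introduced through orbit modules. The $\theta_B$ are the characters of $(V,+)$ composed with $u\mapsto u-1$, so the elements
\[
[B]=\frac1{|U|}\sum_{u\in U}\overline{\theta_B(u)}\,u\qquad(B\in V)
\]
form a basis of $\CC U$. The {\bf orbit module} $\CC\cO^r_B$ is the right ideal $[B]\CC U$. The next lemma serves only to match the two definitions.

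\begin{Lemma}[Yan]\label{orbit}
If $A$ is a verge, then $\CC\cO_A^r$ affords $\xi_A$. Every orbit module is isomorphic to that of a verge. In particular, every irreducible character of $U$ occurs in some $\xi_A$.
\end{Lemma}
\begin{proof}
Let $g\in U$ and let $C$ be the part of $Bg^{\mathsf T}$ below the diagonal. From $ug-1=(u-1)g+(g-1)$ we get $\theta_B(ug)=\theta_C(u)\theta_B(g)$, that is, $[B]g^{-1}=\overline{\theta_B(g)}\,[C]$. So $U$ permutes the lines $\CC[B]$. If $B=A$ is a verge, the nonzero rows of $Ag^{\mathsf T}$ are given by $(Ag^{\mathsf T})_{is}=A_{ij}g_{sj}$ for $(i,j)\in\p$. Hence $C=A$ exactly when $g_{sj}=0$ for all $j<s<\pi(j)$. The stabilizer of $\CC[A]$ is therefore $N_A$, acting by $\theta_A$. This is the first claim.

In the same way, left multiplication by $g^{-1}$ replaces $B$ by the part of $g^{\mathsf T}B$ below the diagonal. So we may add multiples of a row to higher rows, and multiples of a column to columns further right, discarding entries outside $\Phi^+$. Go through the columns from left to right, and use the lowest nonzero entry of each, if there is one, to clear first its column and then its row. This turns $B$ into a verge $A$. Then $[A]\in\CC^*g[B]h$ for some $g,h\in U$, and $[A]\CC U=g[B]\CC U\cong[B]\CC U$.
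\end{proof}

\section{Intertwining elements}

In this section $A$ and $B$ are verges. Everything rests on the following computation.

\begin{Lemma}\label{conj}
Let $g\in U$ and $(i,s)\in\Phi^+$, and suppose that $\pi_B(j)\leqslant i$ whenever $g_{sj}\neq0$. Then for all $\alpha\in\F_q$ the element $v=g^{-1}x_{is}(\alpha)g$ lies in $N_B$, and
\[
\theta_B(v)=\theta\Big(\alpha\sum_jB_{ij}g_{sj}\Big).
\]
\end{Lemma}
\begin{proof}
The entry of $v-1$ at $(r,j)$ is $\alpha(g^{-1})_{ri}\,g_{sj}$. If it is nonzero, then $r\geqslant i\geqslant\pi_B(j)$. Hence $v\in N_B$, and such a position can be a main condition of $B$ only if $r=i$. The formula follows, since $(g^{-1})_{ii}=1$.
\end{proof}

\begin{Defn}
An element $g\in U$ {\bf intertwines} $A$ with $B$ if $\theta_A(u)=\theta_B(g^{-1}ug)$ for all $u\in N_A\cap gN_Bg^{-1}$. Equivalently, $g^{-1}$ intertwines $B$ with $A$.
\end{Defn}

\begin{Prop}\label{key}
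Let $g\in U$.
\begin{enumerate}
\item[1)] If $g\in H_A$, then $g$ normalizes $N_A$ and fixes its character $\theta_A$.
\item[2)] If $g$ intertwines $A$ with $B$, then $A=B$ and $g\in H_A$.
\end{enumerate}
\end{Prop}
\begin{proof}
1) It is enough to consider the generators $x_{is}(\alpha)$ of $N_A$, where $(i,s)\in\cR$. If $g_{sj}\neq0$, then $\pi_A(j)\leqslant\pi_A(s)\leqslant i$, so \ref{conj} applies with $B=A$. If in addition $A_{ij}\neq0$, these inequalities give $\pi_A(s)=i$. Then $(i,s)$ is a main condition in the same row as $(i,j)$, and so $j=s$. Thus $\sum_jA_{ij}g_{sj}=A_{is}$, as required.

2) We claim that
\begin{equation}\label{claim}
g_{sj}\neq0\quad\text{implies}\quad\pi_B(j)\leqslant\pi_A(s).
\end{equation}
Fix $s$. Among the $j$ with $g_{sj}\neq0$ choose one for which $i=\pi_B(j)$ is largest, and suppose that $i>\pi_A(s)$. Then $i>s\geqslant j$, so $(i,j)$ is the main condition of $B$ in row $i$. On the other hand $X_{is}\leqslant N_A$ and $A_{is}=0$. By the choice of $j$ we may apply \ref{conj}, and we obtain
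\[
1=\theta_A\big(x_{is}(\alpha)\big)=\theta_B\big(g^{-1}x_{is}(\alpha)g\big)=\theta(\alpha B_{ij}g_{sj})\qquad\text{for all }\alpha\in\F_q.
\]
This is impossible, as $B_{ij}g_{sj}\neq0$. So (\ref{claim}) holds.

Taking $j=s$ in (\ref{claim}) gives $\pi_B\leqslant\pi_A$, and by symmetry $\pi_B=\pi_A$. Now (\ref{claim}) says that $g\in H_A=H_B$. By 1), $\theta_A$ and $\theta_B$ then agree on $N_A=N_B$, whence $A=B$.
\end{proof}

We recall Mackey's formula \cite[7.2, 7.3]{serre}. If $\psi,\varphi$ are characters of subgroups $H,K$ of a finite group $G$, then
\begin{equation}\label{mackey}
\langle\Ind_H^G\psi,\Ind_K^G\varphi\rangle=\sum_g\langle\psi,{}^g\varphi\rangle_{H\cap gKg^{-1}},
\end{equation}
where $g$ runs through representatives of the double cosets $HgK$, and ${}^g\varphi(u)=\varphi(g^{-1}ug)$.

Let $\Irr_A$ be the set of irreducible characters $\psi$ of $H_A$ whose restriction to $N_A$ is $\psi(1)\theta_A$.

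\begin{Theorem}[Andr\'e]\label{decomp}
The characters $\Ind_{H_A}^U\psi$, for $A$ a verge and $\psi\in\Irr_A$, are irreducible, and different pairs $(A,\psi)$ give different characters. Moreover
\[
\xi_A=\sum_{\psi\in\Irr_A}\psi(1)\,\Ind_{H_A}^U\psi .
\]
\end{Theorem}
\begin{proof}
Apply (\ref{mackey}) to $\psi\in\Irr_A$ and $\varphi\in\Irr_B$. If the term of $g$ is nonzero, then $\psi$ and ${}^g\varphi$ also share a constituent on the smaller group $N_A\cap gN_Bg^{-1}$. There they are multiples of $\theta_A$ and ${}^g\theta_B$, so $g$ intertwines $A$ with $B$. By part 2) of \ref{key}, the sum is therefore $0$ if $A\neq B$, and $\langle\psi,\varphi\rangle$ if $A=B$. This proves the first statement.

By part 1) of \ref{key}, the $\theta_A$-eigenspace of $N_A$ in an irreducible $\CC H_A$-module is a submodule, so it is zero or the whole module. Frobenius reciprocity now gives $\Ind_{N_A}^{H_A}\theta_A=\sum_{\psi\in\Irr_A}\psi(1)\psi$, and we induce this equation to $U$.
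\end{proof}

\section{The constituents of minimal degree}

From now on $A$ is a verge, $\p$ is its set of main conditions and $k=|\p|$. The {\bf hook} $h_{ij}$ consists of $(i,j)$ and all positions $(i,s)$ and $(s,j)$ with $j<s<i$.

\begin{Defn}\label{crossings}
For $(i,j),(r,s)\in\p$ with $j<s$, the hooks $h_{ij}$ and $h_{rs}$ meet precisely when $j<s<i<r$, and then only in $(i,s)$. In this case we write $(i,j)\to(r,s)$ and speak of a {\bf crossing}. The crossing is {\bf tight} if no $(l,t)\in\p$ satisfies $(i,j)\to(l,t)\to(r,s)$. Put
\[
a=\sum_{(i,j)\in\p}(i-j-1),\qquad b=\text{number of crossings},\qquad c=\text{number of tight crossings}.
\]
Two main conditions of the form $(s,j),(r,s)$ are {\bf connected} if some $(l,t)\in\p$ satisfies $(s,j)\to(l,t)\to(r,s)$. The set $\p$ is {\bf hook disconnected} if it contains no connected pair.
\end{Defn}

\begin{Remark}
These notions agree with those of \cite{DG}. There $(s,j),(r,s)$ are called connected if the hook of some $(l,t)\in\p$ meets both $h_{sj}$ and $h_{rs}$. This forces $t<s<l$, so the two crossings point in the directions given above. The exponent $c$ is defined just before \cite[5.7]{DG} as $|\hat{\mathcal L}^-\setminus I|$. In the notation used there, a crossing $(i,j)\to(r,s)$ is recorded as the position $(r,i)$ of $\hat{\mathcal L}^-\setminus\mathcal L^\circ$, and $I$ consists of $\mathcal L^\circ$ and the positions of the crossings which are not tight.
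\end{Remark}

\begin{Lemma}\label{comb}
The following hold.
\begin{enumerate}
\item[1)] $[U:H_A]=q^{a-b}$.
\item[2)] Exactly $c$ positions of $\hR\setminus\cR$ are indecomposable in $\hR$.
\item[3)] All main conditions are indecomposable in $\hR$ if and only if $\p$ is hook disconnected.
\end{enumerate}
\end{Lemma}
\begin{proof}
Note that column $j$ is nonzero exactly when $\pi(j)>j$, and that $\pi$ is injective on the nonzero columns. A position $(s,j)$ lies in $\hR\setminus\cR$ if and only if $j<s<\pi(j)\leqslant\pi(s)$, which means that $(\pi(j),j)\to(\pi(s),s)$ is a crossing. So $|\hR\setminus\cR|=b$. As $|\Phi^+\setminus\cR|=a$, we get 1).

Now let $(s,j)$ lie in $\hR\setminus\cR$ or in $\p$, so that $s\leqslant\pi(j)$. It is decomposable in $\hR$ if and only if some $t$ satisfies
\[
j<t<s\leqslant\pi(j)\leqslant\pi(t)\leqslant\pi(s).
\]
In such a chain columns $j$ and $t$ are nonzero, so $\pi(j)<\pi(t)$. Then column $s$ is nonzero too, so $\pi(t)<\pi(s)$. The chain is therefore equivalent to
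\[
(\pi(j),j)\to(\pi(t),t)\to(\pi(s),s).
\]
For $s<\pi(j)$ the existence of such a $t$ says that the crossing belonging to $(s,j)$ is not tight, which gives 2). For $s=\pi(j)$ it says that $(s,j)$ is connected to a main condition in column $s$, which gives 3).
\end{proof}

In other words, $a-b$ is the number of inversions of the word $\pi(1)\cdots\pi(n)$. An irreducible constituent of $\xi_A$ is said to have {\bf minimal degree} if its degree is $q^{a-b}$. We arrive at the main theorem.

\begin{Theorem}[Dipper--Guo]\label{main}
An irreducible constituent of multiplicity $m$ in $\xi_A$ has degree $mq^{a-b}\geqslant q^{a-b}$. Constituents of minimal degree exist if and only if $\p$ is hook disconnected. If this is so, then:
\begin{enumerate}
\item[1)] $\xi_A$ has exactly $q^c$ constituents of minimal degree, all of multiplicity one.
\item[2)] $\End_{\CC U}(\CC\cO_A^r)$ is isomorphic to the group algebra of $U_{\hR}/U_{\cR}$, which depends on $\p$ alone.
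\item[3)] The verges with support $\p$ together yield $(q-1)^kq^c$ distinct irreducible characters of minimal degree.
\end{enumerate}
\end{Theorem}
\begin{proof}
By \ref{decomp} and \ref{comb}, the constituent induced from $\psi\in\Irr_A$ has multiplicity $\psi(1)$ and degree $\psi(1)q^{a-b}$. So the constituents of minimal degree have multiplicity one, and they correspond bijectively to the linear characters of $H_A$ extending $\theta_A|_{N_A}$. By \ref{linear} these correspond in turn to the matrices $B\in V$ which are supported on the indecomposable positions of $\hR$ and agree with $A$ on $\cR$. Such a $B$ exists if and only if all main conditions are indecomposable in $\hR$. In that case its entries at the indecomposable positions outside $\cR$ are arbitrary, and all its other entries are prescribed. Now \ref{comb} gives the criterion and 1).

Let $\p$ be hook disconnected. Taking $B=A$, we see that $\theta_A$ is a linear character of $H_A$. Multiplication by it is a degree preserving bijection from $\Irr(H_A/N_A)$ onto $\Irr_A$. By Schur's lemma and \ref{decomp}, both algebras in 2) are therefore isomorphic to $\bigoplus_{\psi\in\Irr_A}M_{\psi(1)}(\CC)$. Finally, there are $(q-1)^k$ verges with support $\p$, and by \ref{decomp} no two of their supercharacters share a constituent. This proves 3).
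\end{proof}

Neither the hook disconnected sets $\p\subseteq\Phi^+$ nor their invariants $a,b,c$ depend on $q$. Adding up part 3) of \ref{main} and using \ref{decomp} once more, we get the following.

\begin{Cor}\label{poly}
The number of irreducible characters of $U$ which have minimal degree in their supercharacter is $d_n(q-1)$, where
\[
d_n(t)=\sum_{\p\text{ hook disconnected}}t^{|\p|}(t+1)^{c(\p)}
\]
has nonnegative integral coefficients. Those of a given degree $q^e$ are counted by the partial sum over the $\p$ with $a-b=e$.
\end{Cor}

\section{Monomial sources}

A {\bf monomial source} of an irreducible character $\chi$ of $U$ is a subgroup together with a linear character which induces $\chi$. For the constituents of minimal degree, the proof of \ref{main} has already produced such pairs.

\begin{Cor}\label{sources}
Let $\chi$ be a constituent of minimal degree in $\xi_A$. Then
\[
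\chi=\Ind_{U_{\hR}}^U\theta_{A+T}
\]
for a unique matrix $T$ supported on the $c$ positions $(s,j)$ belonging to tight crossings $(i,j)\to(r,s)$, and every such $T$ occurs. Here $\theta_{A+T}$ is a linear character of the pattern subgroup $U_{\hR}$. It restricts to $\theta_A$ on $U_{\cR}$, and hence is trivial on $U_{\cR\setminus\p}$.
\end{Cor}

\begin{Example}
Take $\p=\{(4,1),(5,2),(6,3)\}$ with $n=6$, and $\p=\{(3,1),(4,2),(5,3)\}$ with $n=5$. The words $\pi$ are $456456$ and $34545$. The groups $U_{\hR}$ are shown below, with $\bullet$ at the main conditions, $\circ$ at the positions of tight crossings and $*$ at the other positions of $\hR$.
\[
\begin{pmatrix}
1\\
\circ&1\\
\ast&\circ&1\\
\bullet&0&0&1\\
\ast&\bullet&0&\ast&1\\
\ast&\ast&\bullet&\ast&\ast&1
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
1\\
\circ&1\\
\bullet&\circ&1\\
\ast&\bullet&0&1\\
\ast&\ast&\bullet&\ast&1
\end{pmatrix}
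\]
In the first case all main conditions are indecomposable. So $\xi_A$ has $q^2$ constituents of minimal degree $q^3$, one for each choice of $T_{21}$ and $T_{32}$. In the second case $X_{31}=[X_{32},X_{21}]$ lies in the commutator subgroup of $U_{\hR}$. So $\theta_A$ does not extend from $U_{\cR}$ to $U_{\hR}$, and $\xi_A$ has no constituent of degree $q^{a-b}=q$.
\end{Example}

\end{document}
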